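\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat S}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}

\title[Cw-hyperbolic homeomorphisms on every closed surface]{Continuum-wise hyperbolic homeomorphisms on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known that cw$_F$-hyperbolic surface homeomorphisms are cw$_2$-hyperbolic and exist only on the torus and the sphere. We show that both conclusions fail when cw$_F$-hyperbolicity is replaced by cw-hyperbolicity. Every isotopy class of homeomorphisms of every closed surface contains a cw-hyperbolic homeomorphism that is not cw$_F$-expansive, and such maps approximate every pseudo-Anosov homeomorphism. The examples have infinite entropy, and some of their local stable and unstable continua are not locally connected. This answers two questions of Arruda, Carvalho and Sarmiento.
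\end{abstract}

\maketitle

\section{Introduction and statement of results}

By the theorem of Hiraide and Lewowicz \cite{Hi1,Le}, an expansive homeomorphism of a closed surface is conjugate to an Anosov or a pseudo-Anosov map. If it also has the shadowing property, only the Anosov automorphisms of the torus remain \cite{Hi2}. In dimension two, then, hyperbolicity in the topological sense forces an algebraic model, and one wants to know how far the hypotheses can be weakened before this rigidity is lost.

Kato \cite{Ka1} weakened expansiveness to continuum-wise expansiveness. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} defined cw-hyperbolicity by requiring, in addition, that the local stable and unstable continua of nearby points meet. One speaks of cw$_F$-hyperbolicity when these intersections are finite, and of cw$_N$-hyperbolicity when they have at most $N$ points. Arruda, Carvalho and Sarmiento \cite{ACS} proved that a surface homeomorphism is cw$_2$-hyperbolic if it is cw$_3$-hyperbolic, or if it is cw$_F$-hyperbolic with finitely many spines (one-pronged singularities). Together with Oprocha \cite{ACOS}, they later removed the assumption on the spines and classified the cw$_F$-hyperbolic surface homeomorphisms. Up to conjugacy, these are the Anosov automorphisms of $\mathbb T^2$ and the quotients on $\mathbb S^2$ of certain hyperbolic affine toral maps.

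Both papers rely on the finiteness of the intersections. Question 1 of \cite{ACS} asks whether some cw-hyperbolic surface homeomorphism fails to be cw$_2$-hyperbolic, and Question 3 asks whether cw-hyperbolicity at least makes the local stable continua locally connected. We answer the first question affirmatively and the second negatively. The closest earlier examples concern cw-expansiveness alone. They include surface homeomorphisms with non-locally connected stable continua \cite{Ar1,SDV} and with infinitely many fixed points \cite{AAV}.

Our examples start from a pseudo-Anosov map. In Section 2 we choose a sequence of small disjoint polygons whose edges have slope close to $1$. Such polygons necessarily have cusps, and we arrange that the orbits of all cusps converge uniformly to a countable compact set $Z$.

In Section 3 we insert a twisted annulus along each polygon, so that an orbit landing on a polygon may continue from any other point of it. The space of these orbits is homeomorphic to the original surface, and the shift on it is cw-expansive. The idea that a twist of the correct sign along a curve of positive slope is compatible with hyperbolicity comes from Goodman's surgery \cite{Go}; see also \cite{Ts}. The use of Brown's theorem to recognize a space of orbits as a manifold goes back to Barge and Martin \cite{BM}.

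In Section 4 we prove the product structure. A stable and an unstable continuum that both cross one of the annuli must intersect, so an annulus can restore the product structure near a singularity. The cusps of its polygon create new singularities, which are treated by smaller annuli, and so on. Section 5 completes the proof of our main result.

\begin{theorem}\label{main}
Let $S$ be a closed connected surface, orientable or not. Every homeomorphism of $S$ is isotopic to a cw-hyperbolic homeomorphism $f$ with a periodic point $p$ such that:
\begin{enumerate}
\item $C^s_\eps(p)\cap C^u_\eps(p)$ is infinite for every $\eps>0$, so $f$ is not cw$_F$-expansive;
\item for every sufficiently small $\eps>0$, the continua $C^s_\eps(p)$ and $C^u_\eps(p)$ contain no arc through $p$, and are not locally connected;
\item $f$ has infinite topological entropy, and a power of $f$ has infinitely many fixed points.
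\end{enumerate}
Moreover, every pseudo-Anosov homeomorphism of $S$, with or without spines, is a uniform limit of such homeomorphisms.
\end{theorem}

Thus the hypothesis of cw$_F$-expansiveness cannot be removed from the results of \cite{ACOS}, and cw-hyperbolicity alone restricts neither the surface nor the isotopy class. We leave the following questions open.

\begin{question}
Must a cw-hyperbolic surface homeomorphism be cw$_2$-hyperbolic if all its local stable and unstable continua are locally connected? What if their intersections are countable?
\end{question}

\begin{question}
Is every cw-hyperbolic surface diffeomorphism cw$_2$-hyperbolic?
\end{question}

\section{Admissible curves and their cusps}

We first fix the terminology. Let $f$ be a homeomorphism of a compact metric space. We write $C^s_\eps(x)$ for the component of $x$ in
$$\{y:\ d(f^n(y),f^n(x))\le\eps\ \text{ for all } n\ge0\}.$$
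A continuum $K$ is \emph{stable} if $\diam f^n(K)\to0$ as $n\to+\infty$. Replacing $f$ by $f^{-1}$ defines $C^u_\eps(x)$ and \emph{unstable} continua.

\begin{definition}
The map $f$ is \emph{cw-expansive} if there is $c>0$ such that every non-trivial continuum has an iterate of diameter greater than $c$. It is \emph{cw-hyperbolic} if, in addition, for every $\eps>0$ there is $\delta>0$ such that $d(y,z)<\delta$ implies $C^s_\eps(y)\cap C^u_\eps(z)\ne\emptyset$. The subscript $F$ (respectively $N$) is added if, for some $\eps>0$, all the sets $C^s_\eps(x)\cap C^u_\eps(x)$ are finite (respectively have at most $N$ points).
\end{definition}

\begin{lemma}[{\cite[Thm.~1.6]{Ka2}, \cite[Prop.~2.3.1]{Ar2}}]\label{known}
Let $f$ be a cw-expansive homeomorphism of a closed surface. The following statements and their unstable versions hold.
\begin{enumerate}
\item For every $\eps>0$ there is $\delta>0$ such that $\diam C^s_\eps(x)>\delta$ for all $x$.
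\item If $\eps$ is small, then all the continua $C^s_\eps(x)$ are stable.
\item For every $\eps>0$ there is $\delta>0$ such that a stable continuum of diameter less than $\delta$ lies in $C^s_\eps(x)$ for each of its points $x$.
\end{enumerate}
\end{lemma}

From now on $g\colon S\to S$ is a pseudo-Anosov homeomorphism with dilatation $\lambda>1$. Spines are allowed, and Anosov automorphisms of the torus are included. Thus $S$ has a flat metric with finitely many singular points, of cone angles $m\pi$ with $m\ge1$. Away from them there are charts $(\xi,\eta)$, with changes of coordinates $(\pm\xi+c,\pm\eta+c')$, in which
$$g(\xi,\eta)=(\pm\lambda^{-1}\xi+c,\ \pm\lambda\eta+c').$$
In particular, $g$ preserves area and multiplies absolute values of slopes by $\lambda^2$. A \emph{prong} is a horizontal or vertical ray issuing from a periodic point. We use the standard facts that periodic points are dense, and that every prong is an infinite dense ray containing no further periodic point \cite{FLP}.

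\begin{lemma}\label{growth}
There is $c_0>0$ with the following property. Let $C$ be a continuum in a rectangular chart. If $\eta$ is not constant on $C$, then $\diam g^n(C)>c_0$ for all large $n$. If $\xi$ is not constant on $C$, the same holds for $g^{-n}(C)$.
\end{lemma}

\begin{proof}
Fix two periodic orbits and take $c_0$ smaller than the distance between them. In the first case $C$ meets every horizontal prong, so it contains points asymptotic to each of the two orbits. The second case is symmetric.
\end{proof}

Fix $\mu\in(1,\lambda)$ and put $\nu=\mu/\lambda^2$, so that $\nu<1/\mu$. A \emph{horizontal graph} is an arc $\eta=h(\xi)$ in a chart, where $h$ is $\nu$-Lipschitz. A \emph{vertical graph} is defined by exchanging $\xi$ and $\eta$.

\begin{definition}
An \emph{admissible curve} is a simple closed polygonal curve $\gamma$ that avoids the singular points and bounds an oriented closed disc $\Delta$, such that all its edges have slope in $(1/\mu,\mu)$ in positively oriented charts. A \emph{cusp} is a vertex at which $\xi|_\gamma$ has a local extremum.
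\end{definition}

Near any point other than a cusp, $\gamma$ is the graph of a function that is $\mu$-Lipschitz together with its inverse. At a cusp the two edges lie in one quadrant, and they divide a neighborhood into a \emph{narrow} and a \emph{wide} sector.

\begin{proposition}\label{curves}
There is a compact $g$-invariant set $Z$, containing the singular points and at least one periodic point, with the following property. For every $\eps_0>0$ there are pairwise disjoint admissible curves $\gamma_j=\partial\Delta_j$, $j\ge1$, disjoint from $Z$, with $\diam\Delta_j<\eps_0$ and $\diam\Delta_j\to0$, such that the sets
$$\Gamma=\bigcup_j\gamma_j\qquad\text{and}\qquad V=\overline{Z\cup\{\text{cusps of the curves }\gamma_j\}}$$
satisfy:
\begin{enumerate}
\item[(C1)] $V\cap\gamma_j$ is the set of cusps of $\gamma_j$, and every neighborhood of $V$ contains all but finitely many $\gamma_j$;
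\item[(C2)] $g^n(V)\cap(V\cup\Gamma)=Z$ for every $n\ne0$;
\item[(C3)] $\sup_{w\in V}d(g^n(w),Z)\to0$ as $|n|\to\infty$;
\item[(C4)] every point of $Z$ lies in $\inte\Delta_j$ for infinitely many $j$;
\item[(C5)] for every cusp $w$ and every small $\rho>0$ there are a curve $\gamma_i\not\ni w$ and a neighborhood $U$ of $w$ such that every horizontal or vertical graph joining $U$ to $\partial B_\rho(w)$ meets $\gamma_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the models.} Fix $\nu'\in(\nu,1/\mu)$ and a small $t>0$. In an oriented cone of angle $m\pi$, where $m=2$ for a regular point, the $m$ rays of slope $1$ bound $m$ copies of the half-plane $\{\eta\ge\xi\}$. Draw in each copy the broken line with vertices
$$(1,1),\quad(-t,t),\quad(-1,-1).$$
Their union is the \emph{ring}. It surrounds the origin, and its $m$ cusps satisfy $|\eta/\xi|\in(1/\mu,\mu)$.

The \emph{dart} is the plane quadrilateral with consecutive vertices
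$$(1,1),\quad(-t,-\nu't),\quad(2,2),\quad(-\nu't,-t).$$
We also regard the midpoints of its sides as vertices. The dart is disjoint from the closed cone $\Sigma$ spanned by $(-1,-\mu)$ and $(-\mu,-1)$. It cuts completely across each of the four cones $|\eta|\le\pm\nu\xi$ and $|\xi|\le\pm\nu\eta$. Hence it meets every horizontal or vertical graph that starts sufficiently near the origin and reaches distance $4$ from it.

For small $t$ both models are admissible. Their cusps lie off the axes and alternate with the other vertices. Only finitely many cone angles occur in $S$, so there is $\theta>0$ such that all the properties just listed persist when each vertex is moved by less than $\theta$.

\emph{Step 2: the set $Z$.} Let $P$ be a non-empty finite invariant set containing the singular points. Let $H$ consist of $P$ and of the points lying on both a horizontal and a vertical prong of $P$. Each prong of $P$ contains a dense set of points of $H$, and is rescaled by some power of $g$. We can therefore take for $Z$ the union of $P$ and finitely many orbits in $H$, chosen so that every prong of $P$, parametrized by length, meets $Z$ in every interval $(s,(1+\theta/3)s)$, $s>0$. This set is compact and countable.

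For $w\in H\setminus P$, let $L^s(w)$ and $L^u(w)$ be the lengths of the horizontal and vertical segments from $P$ to $w$. Then $L^s(g(w))=L^s(w)/\lambda$. The product $L^sL^u$ is invariant, so it takes finitely many values on $Z\setminus P$.

\emph{Step 3: adding one curve.} Put $\Gamma_k=\gamma_1\cup\dots\cup\gamma_k$, and let $V_k$ be the union of $Z$ and the cusps of these curves. We maintain the conditions that the curves are pairwise disjoint and that
\begin{equation}\label{ind}
V_k\subset H,\qquad g^n(V_k)\cap\Gamma_k=\emptyset\quad\text{for all }n\ne0.
\end{equation}
Assume them for $k-1$, and let $w\in V_{k-1}$ and $\eps>0$. We construct $\gamma_k$, with $\Delta_k\subset B_\eps(w)$, so that each of its cusps $w'$ also satisfies
\begin{equation}\label{follow}
d\big(g^n(w'),\,Z\cup\{g^n(w)\}\big)<\eps\quad\text{for all }n\in\Z.
\end{equation}

If $w\in Z$, place at $w$ a ring scaled by a small factor $r$. If $w$ is a cusp, place at $w$ a dart scaled by $r$, in a chart where the two edges at $w$ lie in $\Sigma$. We will move each vertex by less than $\theta r$. For small $r$ the resulting curve is disjoint from $\Gamma_{k-1}$.

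Consider a quadrant at $w$. There are a vertical prong $\ell$ of $P$ and a constant $L_0$ such that every point $(\xi,\eta)$ of the quadrant close to $w$ is joined to the point of $\ell$ with parameter $|\eta|$ by a horizontal segment of length at most $L_0$. For $w\in P$, take the vertical side of the quadrant. Otherwise, use a thin flat rectangle along the horizontal segment from $P$ to $w$, slightly prolonged. The same holds with the two directions exchanged.

By Step 2, we can now move each cusp by less than $\theta r$ to a point $w'$ that is joined to $Z$ by a horizontal segment and by a vertical segment, both of length at most $L_0$. Here $L_0$ does not depend on $r$. Thus $w'\in H$ and
$$d(g^n(w'),Z)\le L_0\lambda^{-|n|}\quad\text{for all }n\in\Z.$$
Since $w'\to w$ as $r\to0$, we obtain \eqref{follow} for small $r$.

We claim that, for small $r$, no new cusp belongs to the countable set $Q=\bigcup_{n\ne0}g^n(V_k)$. First, new cusps are not in $Z$, because near $w$ the set $Z$ lies on the axes. Next, the compact set $Z\cup\{g^n(w):n\ne0\}$ misses $\Gamma_{k-1}$. By \eqref{follow}, applied with a smaller $\eps$ if necessary, the orbits of the new cusps miss $\Gamma_{k-1}$. In particular they contain no old cusp.

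Finally, suppose that for arbitrarily small $r$ we have $g^n(w')=w''$ with $n\ne0$ and $w',w''$ new cusps. The point $q\in Z\cap\ell$ joined to $w'$ has $L^u(q)$ comparable to $r$. Hence $L^s(q)$ and $L^s(w')$ are comparable to $1/r$, and so is $L^s(w'')$. It follows that $n$ stays bounded. Letting $r\to0$ shows that $g^n(w)=w$, so $w\in P$ and the model is a ring. But $g^n$ multiplies $|\eta/\xi|$ by $\lambda^{2n}$, while this ratio lies in $(1/\mu,\mu)$ at both cusps. This contradicts $\mu<\lambda$ and proves the claim.

Each remaining vertex lies between two cusps. The positions for which one of its two edges meets $Q$ are contained in countably many lines, and we choose it off these lines. This gives \eqref{ind} for $k$.

\emph{Step 4: the induction.} Repeat Step 3 so that every point of the countable set $\bigcup_kV_k$ is used as $w$ infinitely often, taking $\eps<2^{-k-1}\eps_0$ at stage $k$. This gives (C4), (C5) and the second part of (C1). By \eqref{follow},
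$$\sup_{w\in V}d(g^n(w),Z)\le\sup_{w\in V_k}d(g^n(w),Z)+2^{-k}\eps_0$$
for all $k$ and $n$. Since $V_k\setminus Z$ is a finite subset of $H$, (C3) follows.

To obtain the rest, put $U_0=S$ and choose after stage $k$ a compact neighborhood $U_k\subset U_{k-1}$ of $V_k$ such that:
\begin{itemize}
\item $U_k\cap\gamma_j$ lies within $1/k$ of the cusps of $\gamma_j$, for $j\le k$;
\item $g^n(U_k)\cap(U_k\cup\Gamma_k)$ lies within $1/k$ of $Z$, for $0<|n|\le k$.
\end{itemize}
This is possible by \eqref{ind} and compactness. Require that $\gamma_{k+1}\subset\inte U_k$. Then $V\subset U_k$ and $\Gamma\subset U_k\cup\Gamma_k$ for all $k$, which gives (C2) and the first part of (C1).
\end{proof}

We fix such a family of curves and put
$$\Omega^-=\bigcup_{n\ge1}g^{-n}(V),\qquad\Omega^+=\bigcup_{n\ge1}g^n(V).$$
These sets are compact by (C3), and $\Omega^\pm\cap(V\cup\Gamma)=Z$ by (C2). In particular they are disjoint from $\Gamma$.

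\section{The space of twisted orbits is a surface}

We cut $S$ along each $\gamma_j$ and insert an annulus. The result is the compact space
$$\hS=\big\{(s,t)\in S\times[0,1]^{\N}:\ t_j=0\text{ if }s\notin\Delta_j,\quad t_j=1\text{ if }s\in\inte\Delta_j\big\}.$$
Define $b\colon\hS\to S$ by $b(s,t)=s$. The set $A_j=b^{-1}(\gamma_j)$ is an annulus with coordinates $(s,t_j)\in\gamma_j\times[0,1]$. We call $\{0<t_j<1\}$ an \emph{open annulus}.

Let $R_j^\tau$ move the points of $\gamma_j$ clockwise by $\tau$ times the length of $\gamma_j$. Define $a\colon\hS\to S$ by
$$a(s,t)=R_j^{\,jt_j}(s)\quad\text{on }A_j,\qquad a=b\quad\text{outside the annuli}.$$
On $\partial A_j$ we have $a=b$, and $a$ is continuous because $\diam\gamma_j\to0$. For $s\in\Gamma$ we call the arc $b^{-1}(s)$ a \emph{stable fibre} and the arc $a^{-1}(s)$ an \emph{unstable fibre}. All other points of $S$ have a single preimage. Thus $a$ and $b$ are \emph{monotone}, meaning onto with connected point preimages. Recall that under a monotone map of compact metric spaces every connected set has connected preimage.

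\begin{lemma}\label{fibres}
The following statements hold.
\begin{enumerate}
\item Each stable fibre of $A_j$ meets each unstable fibre of $A_j$ in at least $j$ points.
\item For every $\eps>0$ there is $\delta>0$ such that a continuum $E\subset\hS$ with $\diam a(E)<\delta$ and $\diam b(E)<\delta$ has $\diam E<\eps$.
\item Let $s\in\gamma_j$ not be a cusp, and take any chart at $s$. Traverse $b^{-1}(s)$ starting from its \emph{left end}, the end adjacent to the left side of $\gamma_j$. Then the image under $a$ goes $j$ times around $\gamma_j$, and it moves to the right whenever it is at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the formula for $a$. If (2) failed, a Hausdorff limit would give a non-trivial continuum on which the finite-to-one map $(a,b)$ is constant. Statement (3) is unaffected by reflecting either coordinate. We may thus assume that the chart is positively oriented and that $\Delta_j$ lies below and to the right of the increasing graph $\gamma_j$. Then $t_j$ increases from the left end, and the clockwise direction at $s$ points to the right.
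\end{proof}

Our example is the shift $f((x_n)_n)=(x_{n+1})_n$ on the compact metrizable space
$$X=\big\{x\in\hS^{\Z}:\ a(x_{n+1})=g(b(x_n))\text{ for all }n\big\}.$$
For an interval $I\subset\Z$, define $X_I\subset\hS^I$ by the same equations. Write $a_n(x)=a(x_n)$, $b_n(x)=b(x_n)$, and $K_n=\{x_n:x\in K\}$. Forgetting the first or the last coordinate is a monotone map. By composition and passage to inverse limits, the restrictions $X\to X_I$ and the maps $a_n$ and $b_n$ are monotone.

Every $s\in S$ has a preimage at which $a=b=s$, so every orbit of $g$ lifts to a point of $X$. The construction is also symmetric under exchanging $g$ with $g^{-1}$, $\xi$ with $\eta$, and $a$ with $b$, while reversing time and the orientations of the discs. Each statement below therefore has a symmetric version, which we use without further comment.

\begin{lemma}\label{circle}
For all integers $m\le n$ and all $j$, the set $\{x\in X_{[m,n]}:g(b(x_n))\in\gamma_j\}$ is a simple closed curve.
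\end{lemma}

\begin{proof}
Call a continuous map $\kappa$ from a circle $C$ to $S$ a \emph{horizontal loop} if its image lies in $\bigcup_{k\ge1}g^{-k}(\Gamma)$ and, near each parameter outside $\kappa^{-1}(\Omega^-)$, it parametrizes a horizontal graph injectively. The inclusion of $g^{-1}(\gamma_j)$ is a horizontal loop. By induction on $n-m$, it suffices to show that, for a horizontal loop $\kappa$, the space
$$C'=\{(c,e)\in C\times\hS:\ \kappa(c)=b(e)\}$$
is a circle and $\kappa'(c,e)=g^{-1}(a(e))$ is a horizontal loop.

By (C2) the compact set $\kappa(C)$ misses $V$. By (C1) it meets finitely many curves $\gamma_i$, and never at a cusp. Since $\Gamma\cap\Omega^-=\emptyset$ and $\nu<1/\mu$, each parameter in $\kappa^{-1}(\gamma_i)$ is isolated, and there $\kappa$ passes from one side of $\gamma_i$ to the other. So $C'$ is obtained from $C$ by replacing finitely many points by arcs, and it is a circle.

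Along $C'$, the point $a(e)$ follows $\kappa$, except that at each crossing it goes $i$ times around $\gamma_i$. By Lemma \ref{fibres}(3), the coordinate $\xi$ does not reverse direction at the start or at the end of this detour. Hence $a(e)$ locally describes a $\mu$-Lipschitz graph, except over $\Omega^-\cup V$. As $g^{-1}(\Omega^-\cup V)=\Omega^-$ and $\mu\lambda^{-2}=\nu$, the map $\kappa'$ is a horizontal loop.
\end{proof}

A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. We use Brown's theorem \cite{Br} in the following form \cite{An}: if the bonding maps of an inverse sequence of compact metric spaces are near-homeomorphisms, then so are the projections from its inverse limit.

\begin{proposition}\label{surface}
The map $b_0\colon X\to S$ is a near-homeomorphism. In particular, $X$ is homeomorphic to $S$.
\end{proposition}

\begin{proof}
Let $Y$ be a closed connected surface, and let $\varphi\colon Y\to S$ be a continuous surjection such that each $\varphi^{-1}(\gamma_j)$ is a simple closed curve. These curves are disjoint, and each separates $Y$, with sides $\varphi^{-1}(\inte\Delta_j)$ and $\varphi^{-1}(S\setminus\Delta_j)$. Consider
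$$\widehat Y=\{(y,t)\in Y\times[0,1]^{\N}:(\varphi(y),t)\in\hS\}.$$
Keeping only the coordinates $y,t_1,\dots,t_k$ gives the surface $Y$ with annuli inserted along the first $k$ curves. Forgetting $t_k$ collapses one annulus to a circle, which is a near-homeomorphism. By Brown's theorem, $\widehat Y\to Y$ is a near-homeomorphism.

Taking $\varphi$ to be the identity shows that $b\colon\hS\to S$ is a near-homeomorphism. Suppose that $Y=X_{[m,n]}$ is a surface. By Lemma \ref{circle} we may take $\varphi=g\circ b_n$. Since $(s,t)\mapsto(a(s,t),t)$ is a homeomorphism of $\hS$, we can identify $\widehat Y$ with $X_{[m,n+1]}$. Thus $X_{[m,n+1]}\to X_{[m,n]}$ is a near-homeomorphism, and by symmetry so is $X_{[m-1,n]}\to X_{[m,n]}$. Now apply Brown's theorem to $X=\varprojlim X_{[-n,n]}$.
\end{proof}

\begin{lemma}\label{segment}
Let $K\subset X$ be compact. If $b_0(K)$ contains a segment of $g^m(\gamma_j)$ with $m\ge0$, then $\diam b_n(K)>c_0$ for all large $n$.
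\end{lemma}

\begin{proof}
Let $J$ be the segment. For $n\ge1$, the slope of $g^n(J)$ exceeds $\lambda^2/\mu>\mu$ in absolute value, so $g^n(J)\cap\Gamma$ is countable. Hence all but countably many $s\in J$ satisfy $g^n(s)\notin\Gamma$ for every $n\ge1$. For these points, $b_0(x)=s$ implies $b_n(x)=g^n(s)$ for all $n\ge0$. By compactness $b_n(K)\supset g^n(J)$, and Lemma \ref{growth} applies.
\end{proof}

\begin{proposition}\label{expansive}
The homeomorphism $f$ is cw-expansive.
\end{proposition}

\begin{proof}
Let $K$ be a continuum such that all the sets $a_n(K)$ and $b_n(K)$ have diameter at most $c_0$. By uniform continuity of $a_0$ and $b_0$, it suffices to prove that $K$ is a point.

Suppose that $C=b_0(K)$ is non-trivial. By Lemma \ref{segment}, it contains no segment of $g^m(\gamma_j)$ with $m\ge0$. The symmetric statement, applied to $a_1(K)=g(C)$, excludes $m<0$. Every non-empty open subset of $C$ contains a non-trivial continuum, so each $C\cap g^m(\gamma_j)$ is nowhere dense in $C$. By Baire's theorem, the points whose whole orbit avoids $\Gamma$ are dense in $C$. As above, $b_n(K)\supset g^n(C)$ for all $n\in\Z$, which contradicts Lemma \ref{growth}.

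The same argument shows that every $b_n(K)$ is a point, and hence so is every $a_n(K)$. By Lemma \ref{fibres}(2), $K$ is a point.
\end{proof}

\begin{corollary}\label{cross}
Let $K$ be a stable continuum. Every continuum in $K_0\cap A_j$ lies in one stable fibre. If $b_0(K)$ meets both $\inte\Delta_j$ and $S\setminus\Delta_j$, then $K_0$ contains a whole stable fibre of $A_j$.
\end{corollary}

\begin{proof}
By Lemma \ref{segment}, $b_0(K)$ contains no arc of $\gamma_j$, which proves the first assertion. Under the second hypothesis, the connectedness of $K_0$ forces a component of $K_0\cap A_j$ to meet both boundary circles of $A_j$. That component is a whole fibre.
\end{proof}

\section{Stable/unstable fibres and the product structure}

We say that $x\in X$ is a \emph{product point} if the following holds for every neighborhood $N$ of $x$: whenever $y$ and $z$ are sufficiently close to $x$, there are a stable continuum through $y$ and an unstable continuum through $z$ that lie in $N$ and intersect. This property is invariant under $f$, and we will prove that it holds at every point.

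The first lemma shows that, away from $\Omega^-$, stable continua extend a definite distance both to the left and to the right.

\begin{lemma}\label{graph}
Let $y\in X$, and let $B=[-r,r]^2$ be a square in a chart centered at $b(y_0)$, with $B\cap\Omega^-=\emptyset$. There are a horizontal graph $\alpha$ over $[-r,r]$ through $b(y_0)$ and a continuous map $\sigma=(\sigma_n)_{n\ge1}\colon\alpha\to X_{[1,\infty)}$ such that
$$\sigma(b(y_0))=(y_n)_{n\ge1},\qquad a(\sigma_1(s))=g(s)\ \text{ for } s\in\alpha,\qquad\diam\sigma_n(\alpha)\to0.$$
\end{lemma}

\begin{proof}
We construct the right half of $\alpha$; the left half is obtained in the same way. For $k\ge1$ the compact set $g^k(B)$ misses $V$. Thus $B$ meets finitely many of the curves $g^{-k}(\gamma_j)$, and in $B$ these are locally graphs with slopes of absolute value in $(\mu^{-1}\lambda^{-2k},\mu\lambda^{-2k})$.

Fix $M\ge1$. For $1\le k\le M$, a \emph{$k$-string} is an element of $X_{[k,M]}$, and its \emph{position} is $g^{-k}(a(x_k))$. An $(M+1)$-string is a point of $S$, which is its own position. Forgetting $x_k$ turns a $k$-string into a $(k+1)$-string with position $g^{-k}(b(x_k))$.

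We prove the following by downward induction on $k$. Consider a $k$-string whose position $(\xi_0,\eta_0)\in B$ satisfies $|\eta_0|\le\nu\xi_0$. Then it is the initial point of a path of $k$-strings, parametrized by $\xi\in[\xi_0,r]$, such that:
\begin{itemize}
\item the position is $(\xi,h(\xi))$, where $h$ is $\mu\lambda^{-2k}$-Lipschitz;
\item $a(x_i)$ and $b(x_i)$ are $2\mu\lambda^{-i}$-Lipschitz in $\xi$, for $k\le i\le M$.
\end{itemize}
For $k=M+1$, move horizontally. For $k\le M$, call $x_k$ \emph{free} if it can be moved along a stable fibre so that the position moves to the right.

If $x_k$ is free, move it in this way and keep the other coordinates fixed. The position follows a curve $g^{-k}(\gamma_j)$, which has no cusp in $B$. So we can continue until $\xi=r$, or until $x_k$ reaches an end of the fibre and is no longer free.

If $x_k$ is not free, then by Lemma \ref{fibres}(3) it either lies on no annulus or is the right end of a stable fibre. In both cases $a(x_k)=b(x_k)$, so the associated $(k+1)$-string has the same position. Move that string using the induction hypothesis. Since $\mu\lambda^{-2k-2}<\mu^{-1}\lambda^{-2k}$, a position lying on $g^{-k}(\Gamma)$ leaves it at once on the right side. The coordinate $x_k$ is then determined and varies continuously, until $\xi=r$ or until the position meets $g^{-k}(\Gamma)$. In the latter case $x_k$ arrives at the left end of a stable fibre, and we move it along that fibre. This last motion continues up to $\xi=r$, because the fibre cannot be exhausted unless the position returns to where it entered the curve.

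Throughout, the position has slope at most $\mu\lambda^{-2k}$ in absolute value. Applying $g^k$ gives the Lipschitz bound for $a(x_k)$. During each motion $b(x_k)$ is either constant or equal to $a(x_k)$. This completes the induction.

Apply the result to $(y_1,\dots,y_M)$. By Lemma \ref{fibres}(2), each coordinate of the resulting paths is equicontinuous as $M$ varies. The Arzel\`a--Ascoli theorem gives a limit along a subsequence $M\to\infty$. The Lipschitz bounds persist, and Lemma \ref{fibres}(2) gives $\diam\sigma_n(\alpha)\to0$.
\end{proof}

Call $x\in X$ \emph{special} if, for some $n$, the point $x_n$ lies in no open annulus and $b(x_n)\in V$. The rings and darts of Section 2 are there to deal with these points.

\begin{lemma}\label{special}
Every special point is a product point.
\end{lemma}

\begin{proof}
We may assume that $n=0$. Put $w=a(x_0)=b(x_0)$. Since $g^k(w)\notin\Gamma$ for $k\ne0$, the point $x$ is determined by $x_0$. By compactness, the sets $\{x':x'_0\in N_0\}$, where $N_0$ is a neighborhood of $x_0$ in $\hS$, form a neighborhood basis at $x$. Fix such an $N_0$.

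It suffices to find a stable continuum $K\ni y$ and an unstable continuum $L\ni z$ such that
\begin{equation}\label{meet}
K_0\cup L_0\subset N_0\qquad\text{and}\qquad K_0\cap L_0\ne\emptyset.
\end{equation}
Indeed, enlarge $K$ to the set of all points that agree with a point of $K$ on $[0,\infty)$. By monotonicity this is again a stable continuum, and $K_0$ is unchanged. Enlarge $L$ symmetrically. Given a point of $K_0\cap L_0$, joining a past from $L$ to a future from $K$ produces a point of both enlarged continua.

\emph{Case 1: $w\in Z$.} Take $K=C^s_\eps(y)$ and $L=C^u_\eps(z)$. For small $\eps$ these continua are respectively stable and unstable, and $K_0\cup L_0\subset N_0$ when $y$ and $z$ are near $x$. Their diameters exceed a constant $\delta>0$, by Lemma \ref{known}. Since $b_0^{-1}(w)=\{x\}$, condition (C4) gives arbitrarily large $j$ such that $w\in\inte\Delta_j$ and the set $b_0^{-1}(\Delta_j)=a_0^{-1}(\Delta_j)$ has diameter less than $\delta$. If $y_0$ and $z_0$ lie over $\inte\Delta_j$, then Corollary \ref{cross} shows that $K_0$ contains a stable fibre of $A_j$ and $L_0$ contains an unstable one. These fibres meet.

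In the remaining cases $w\in V\setminus Z$, so $w\notin\Omega^-\cup\Omega^+$. For $y$ and $z$ near $x$, Lemma \ref{graph} and its symmetric version give a horizontal graph $\alpha$ through $b(y_0)$ and a vertical graph $\beta$ through $a(z_0)$. Their size $r$ is independent of $y$ and $z$. If $E\subset b^{-1}(\alpha)$ is a continuum containing $y_0$, then
$$K=\{x'\in X:\ x'_0\in E,\ (x'_n)_{n\ge1}=\sigma(b(x'_0))\}$$
is a stable continuum through $y$ with $K_0=E$. So we only need two intersecting continua $E,F\subset N_0$ with
$$y_0\in E\subset b^{-1}(\alpha),\qquad z_0\in F\subset a^{-1}(\beta).$$

\emph{Case 2: $w\notin Z$ is not a cusp.} Then $w\notin\Gamma$, and $a^{-1}(w)=b^{-1}(w)=\{x_0\}$. As $\nu<1$, the graphs $\alpha$ and $\beta$ meet at a point $s$, and $s\to w$ as $y,z\to x$. Let $E$ be the preimage under $b$ of the subarc of $\alpha$ from $b(y_0)$ to $s$. Let $F$ be the preimage under $a$ of the subarc of $\beta$ from $a(z_0)$ to $s$. They lie in $N_0$ when $y$ and $z$ are near $x$, and both contain the non-empty set $a^{-1}(s)\cap b^{-1}(s)$.

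\emph{Case 3: $w$ is a cusp of $\gamma_j$.} Now $x_0\in\partial A_j$. Let $\tau$ be whichever of $t_j$ and $1-t_j$ vanishes at $x_0$. Let $D\subset S$ be the closure of the side of $\gamma_j$ over which $\tau=0$. Choose $\tau_0\in(0,1)$ and $\rho\in(0,r/2)$ so small that $\overline{B_\rho(w)}$ meets $\gamma_j$ only in the two edges at $w$, and that $N_0$ contains every point with $\tau\le\tau_0$ whose image under $a$ or $b$ lies in $\overline{B_\rho(w)}$. We will take
$$E=b^{-1}(\alpha')\cap\{\tau\le\tau_0\},\qquad F=a^{-1}(\beta')\cap\{\tau\le\tau_0\},$$
where $\alpha'\ni b(y_0)$ and $\beta'\ni a(z_0)$ are possibly degenerate subarcs of $\alpha$ and $\beta$ in $D\cap\overline{B_\rho(w)}$. These sets map monotonically onto $\alpha'$ and $\beta'$, so they are continua in $N_0$. They contain $y_0$ and $z_0$ when $y$ and $z$ are near $x$.

Suppose that $D$ is the wide side at $w$. The graph $\alpha$ crosses the line of each edge at most once. It therefore meets the open narrow sector in an interval, possibly empty, which does not contain $b(y_0)$. So one of the two halves of $\alpha$ stays in $D$ until it reaches $\partial B_\rho(w)$. Let $\alpha'$ be this arc, and choose $\beta'$ in the same way. For $y$ and $z$ near $x$, both arcs meet the curve $\gamma_i$ given by (C5). Since $\tau=0$ on $A_i$, the set $E$ contains a stable fibre of $A_i$ and $F$ contains an unstable one. Hence $E\cap F\ne\emptyset$.

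Suppose that $D$ is the narrow side. Let $\alpha'$ and $\beta'$ be the intersections of $\alpha$ and $\beta$ with the closed narrow sector. Each has one endpoint on each edge, and both shrink to $w$ as $y,z\to x$. Let $\vartheta$ be signed arc length on $\gamma_j$ measured from $w$, with the sign chosen so that
$$\vartheta\circ a=\vartheta\circ b+c\,\tau\quad\text{on }A_j\text{ near }x_0,$$
for a constant $c>0$. Take an endpoint of $\alpha'$ with $\vartheta=\vartheta_1\le0$ and an endpoint of $\beta'$ with $\vartheta=\vartheta_2\ge0$. For $y$ and $z$ near $x$, the point of $A_j$ with $\vartheta\circ b=\vartheta_1$ and $\tau=(\vartheta_2-\vartheta_1)/c$ belongs to $E\cap F$.
\end{proof}

At all other points the product structure comes from the contraction principle.

\begin{lemma}\label{ordinary}
Every point that is not special is a product point.
\end{lemma}

\begin{proof}
Let $x$ be such a point and let $N$ be a neighborhood of $x$. We first choose a finite interval of times $[m,n]$.

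Suppose that $b(x_n)\in V$ for some $n$. Then $x_n$ lies in an open annulus and $b(x_n)$ is a cusp. By (C2), all later coordinates are determined by $x_n$ and lie over points outside $V\cup\Gamma$. In particular this $n$ is unique, and we call it \emph{exceptional}. Symmetrically, there is at most one $m$ with $a(x_m)\in V$, which we also call exceptional. If both exist, then $m\le n$.

If $b(x_n)\in g^{-k}(V)$ with $k\ge1$, then (C2) gives $a(x_{n+k})\in V$. Therefore $b(x_n)\notin\Omega^-$ for all large $n$. Take $n$ to be the exceptional time if it exists, and otherwise take $n$ large. Choose $m$ symmetrically. By compactness, we can make these choices so that $N$ contains every point whose restriction to $[m,n]$ is close to that of $x$.

For $m\le i\le n$, take charts centered at $a(x_i)$ and $b(x_i)$, using the same chart if $x_i$ lies in no open annulus. Near $x_i$ put
$$u_i=\xi\circ a,\qquad v_i=\eta\circ b.$$
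If neither $a(x_i)$ nor $b(x_i)$ is in $V$, then $(u_i,v_i)$ is a chart of $\hS$ in which $\xi\circ b$ and $\eta\circ a$ are $\mu$-Lipschitz for the maximum norm. There are three cases to check, and in each of them (C1) ensures that no other curve interferes.
\begin{itemize}
\item If $x_i$ lies on no annulus, then $a=b$ is a local homeomorphism.
\item If $x_i$ lies in an open annulus, then $(a,b)$ is a local homeomorphism to $\gamma_j\times\gamma_j$. Here $\eta\circ a$ is a $\mu$-Lipschitz function of $u_i$, and $\xi\circ b$ is a $\mu$-Lipschitz function of $v_i$.
\item If $x_i\in\partial A_j$, reflect the axes so that $\gamma_j$ is the graph of an increasing function $G$ and the side adjacent to $x_i$ is $\{\eta\ge G(\xi)\}$. This side corresponds to $\{v_i\ge G(u_i)\}$. By Lemma \ref{fibres}(3), the annulus corresponds to $\{v_i\le G(u_i)\}$. Thus $\xi\circ b=\min\{u_i,G^{-1}(v_i)\}$ and $\eta\circ a=\max\{v_i,G(u_i)\}$.
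\end{itemize}
If $n$ is exceptional, we take for $v_n$ the signed arc length from the cusp $b(x_n)$ to $b(\cdot)$ instead. If $m$ is exceptional, we modify $u_m$ in the same way.

A sequence $(e_m,\dots,e_n)$ near $(x_m,\dots,x_n)$ belongs to $X_{[m,n]}$ exactly when its coordinates satisfy, with signs determined by the charts,
\begin{equation}\label{orbit}
u_{i+1}=\pm\lambda^{-1}\xi(b(e_i)),\qquad v_i=\pm\lambda^{-1}\eta(a(e_{i+1}))\qquad(m\le i<n).
\end{equation}
Let $y$ and $z$ be near $x$. Let $\eta=h(\xi)$ and $\xi=k(\eta)$ be the graphs through $b(y_n)$ and $a(z_m)$ given by Lemma \ref{graph} and its symmetric version. Their size does not depend on $y$ and $z$. Add the equations
\begin{equation}\label{ends}
v_n=h(\xi(b(e_n))),\qquad u_m=k(\eta(a(e_m))).
\end{equation}
At an exceptional end no graph is needed, and we use the equation $v_n=v_n(y_n)$ or $u_m=u_m(z_m)$ instead.

The right-hand sides of \eqref{orbit} and \eqref{ends} define a map of the variables $(u_i,v_i)_{m\le i\le n}$ with Lipschitz constant at most $\max\{\mu/\lambda,\nu\mu\}<1$. Its value at the origin tends to $0$ as $y,z\to x$. Fix a small closed cube about the origin. For $y$ and $z$ near $x$, the map sends the cube into itself and has a fixed point $e\in X_{[m,n]}$.

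Now replace the equation for $u_m$ by $u_m=t$, where $t$ ranges over the corresponding side of the cube. The unique solution depends continuously on $t$. By uniqueness, the resulting path contains both $e$ and $(y_m,\dots,y_n)$. Extend each point $e'$ of the path by the future $\sigma(b(e'_n))$, or by the future of $y$ if $n$ is exceptional, and by all possible pasts. This gives a stable continuum in $N$ through $y$.

The symmetric construction gives an unstable continuum in $N$ through $z$. Extending $e$ by its prescribed future and its prescribed past gives a point of both.
\end{proof}

\begin{proposition}\label{hyperbolic}
The homeomorphism $f$ is cw-hyperbolic.
\end{proposition}

\begin{proof}
It is cw-expansive by Proposition \ref{expansive}. Let $\eps>0$. By Lemmas \ref{special}, \ref{ordinary} and \ref{known}(3), every point has an open neighborhood in which all pairs $y,z$ satisfy $C^s_\eps(y)\cap C^u_\eps(z)\ne\emptyset$. Take for $\delta$ a Lebesgue number of this cover.
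\end{proof}

\section{Cw-hyperbolicity and $cw_F$-hyperbolicity}

We now establish the remaining properties in Theorem \ref{main}. Fix a periodic point $w\in Z$ of $g$, with period $q$. Let $p\in X$ be the unique point with $b_0(p)=w$; it is fixed by $f^q$. By (C4), the set $\mathcal J=\{j:w\in\inte\Delta_j\}$ is infinite.

\begin{proposition}\label{noarc}
No stable arc and no unstable arc contains $p$.
\end{proposition}

\begin{proof}
Suppose that $I\ni p$ is a stable arc, parametrized by $[0,1]$. Since $a_0^{-1}(w)=\{p\}$, the set $a_0(I)$ has positive diameter. Let $j\in\mathcal J$ be large, so that $a_0(I)\not\subset\Delta_j$. As $I$ is stable, there is a largest multiple $n\ge0$ of $q$ with $a_n(I)\not\subset\Delta_j$. In particular,
\begin{equation}\label{inside}
a_{n+q}(I)\subset\Delta_j.
\end{equation}

Along some subarc of $I$, the $n$-th coordinate runs inside $A_j$ from one boundary circle to the other. By Corollary \ref{cross} it stays in one stable fibre, so $a_n$ makes $j$ net turns around $\gamma_j$. Hence there is a subarc $J\subset I$, of parameter length at most $1/\lfloor j/2\rfloor$, along which $a_n$ makes two net turns.

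Restricting to the times $[-q,n-1]$ maps $J$ into the circle
$$C=\{x\in X_{[-q,n-1]}:g(b(x_{n-1}))\in\gamma_j\}$$
of Lemma \ref{circle}. The map $g\circ b_{n-1}\colon C\to\gamma_j$ is monotone, so the image of a path that omits a point of $C$ makes at most one net turn. Therefore $J$ maps onto $C$, and
$$a_{-q}(J)=a_{-q}\big(a_n^{-1}(\gamma_j)\big)=a_0\big(a_{n+q}^{-1}(\gamma_j)\big).$$

By uniform continuity of $a_{-q}$ on $I$, the diameter of this set tends to $0$ as $j\to\infty$. Enclose it in a small closed disc, and let $U$ be the complement of that disc. For large $j$, the set $U$ meets $a_0(I)$ and has larger area than $\Delta_j$.

The set $a_0^{-1}(U)$ is connected. Its image under $a_{n+q}$ misses $\gamma_j$, and meets $\Delta_j$ by \eqref{inside}. So this image lies in $\Delta_j$. Since every orbit of $g$ lifts to $X$, we obtain $g^{n+q}(U)\subset\Delta_j$, which is impossible because $g$ preserves area. The unstable case is symmetric.
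\end{proof}

To reach every isotopy class we need the following consequence of the standard theory of mapping class groups. We include the argument for completeness.

\begin{lemma}\label{isotopy}
Every homeomorphism $h$ of a closed connected surface $S$ is isotopic to a pseudo-Anosov homeomorphism, possibly with spines.
\end{lemma}

\begin{proof}
Let $F$ be the vertex set of a triangulation with at least five vertices, and isotope $h$ so that it preserves $F$. Let $\mathcal G$ be the group of mapping classes of $S\setminus F$ generated by the Dehn twists about the boundaries of small disc neighborhoods of the edges. Its elements are isotopic to the identity on $S$. Let $S'$ be $S\setminus F$ if $S$ is orientable. Otherwise let $S'$ be its orientation cover, on which we act by orientation-preserving lifts.

The twisting curves, or their lifts, fill $S'$. Hence $\mathcal G$ is infinite and preserves no essential multicurve of $S'$. Such a group either has a cyclic pseudo-Anosov subgroup of finite index, or contains two pseudo-Anosov classes with no common invariant foliation \cite[Ch.~7]{Iv}. The first alternative is excluded because $\mathcal G$ contains multitwists.

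The curve graph of $S'$ is Gromov hyperbolic, and a pseudo-Anosov class $\psi$ acts on it loxodromically \cite{MM}. Its fixed points $\psi^\pm$ at infinity are its invariant foliations \cite{Kl}. Choose such a $\psi\in\mathcal G$. After composing $h$ with an element of $\mathcal G$, we may assume that $h(\psi^+)\ne\psi^-$.

Put $\phi_n=\psi^nh$ and fix a vertex $o$. Then $\phi_n(o)\to\psi^+$ and $\phi_n^{-1}(o)\to h^{-1}(\psi^-)\ne\psi^+$. The Gromov product of these two points at $o$ stays bounded, while $d(o,\phi_n(o))\to\infty$. So $\phi_n$ is loxodromic for large $n$, and it is neither periodic nor reducible on $S\setminus F$. By Thurston's classification (\cite{Th}, and \cite{Wu} for non-orientable surfaces), it has a pseudo-Anosov representative relative to $F$. On $S$ this representative is isotopic to $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiently close homeomorphisms of a closed surface are isotopic. By Lemma \ref{isotopy}, it therefore suffices to approximate a given pseudo-Anosov map $g$ by homeomorphisms with the stated properties.

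The map $f\colon X\to X$ constructed from $g$ is cw-hyperbolic by Proposition \ref{hyperbolic}, and
$$d\big(b_0(f(x)),g(b_0(x))\big)=d(b(x_1),a(x_1))<\eps_0\quad\text{for all }x\in X.$$
By Proposition \ref{surface}, there are homeomorphisms $\Phi\colon X\to S$ arbitrarily close to $b_0$. As $\eps_0$ is arbitrary, $\Phi\circ f\circ\Phi^{-1}$ can be made arbitrarily close to $g$. Cw-hyperbolicity and the properties proved below are invariant under conjugacy, so we may work in $X$.

(1) Apply Case 1 of the proof of Lemma \ref{special} with $x=y=z=p$. It gives an arbitrarily small stable continuum and an arbitrarily small unstable continuum through $p$. For every large $j\in\mathcal J$, these same two continua have a common point whose $0$-th coordinate lies in $A_j$. The annuli are disjoint, so the intersection is infinite. By Lemma \ref{known}(3), $C^s_\eps(p)\cap C^u_\eps(p)$ is infinite for every $\eps>0$.

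(2) For small $\eps$, the continuum $C^s_\eps(p)$ is stable and non-trivial, by Lemma \ref{known}. By Proposition \ref{noarc} it contains no arc through $p$. Locally connected continua are arcwise connected, so it is not locally connected. The same applies to $C^u_\eps(p)$.

(3) For large $j\in\mathcal J$, the small discs $\Delta_j$ and $g^q(\Delta_j)$ have equal area and share the interior point $w$. Their boundaries must then meet, so there is $s\in\gamma_j$ with $g^q(s)\in\gamma_j$. By Lemma \ref{fibres}(1), the finite set $E_j=b^{-1}(s)\cap a^{-1}(g^q(s))$ has at least $j$ points.

For $0<i<q$, choose $e_i\in\hS$ with $a(e_i)=b(e_i)=g^i(s)$. Every sequence with $x_{kq}\in E_j$ and $x_{kq+i}=e_i$ for all $k\in\Z$ belongs to $X$. On the set of these sequences, $f^q$ is a full shift on at least $j$ symbols. Hence $f^q$ has at least $j$ fixed points and entropy at least $\log j$, for arbitrarily large $j$.
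\end{proof}

\end{document}
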